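\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Finite Field-Dependent BRST-antiBRST Transformations: Local Jacobians,
Rigidity and Application to the Gribov Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moshin and Reshetnyak (arXiv:1506.04660) evaluated the Jacobian of a finite
BRST-antiBRST transformation with arbitrary field-dependent parameters and found
that its contribution to the quantum action is generally not a change of the
gauge Boson. We determine which local contributions occur. A local functional is
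the logarithm of such a Jacobian if and only if it equals $s\Psi+\bar s\bar\Psi$
with $s\bar s\bar\Psi=0$, for some basis $s,\bar s$ of the generators. For any
number of anticommuting generators, a local action that breaks all their linear
combinations cannot be transformed into any other local action. For two
generators and multilocal parameters, we classify all pairs of local actions,
invariant or not, that are related by a finite transformation. The list contains
transformations which are not changes of the gauge. For three generators,
solvability of the compensation equation cannot be decided at any bounded order:
in a family of models, the first obstruction appears at the order of a line
bundle on an elliptic curve. We also correct the known Jacobian for general gauge
theories. In the Standard Model, every local Jacobian of ghost number zero is a
change of the BRST or antiBRST gauge Fermion, and the Gribov horizon functional
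transported to $R_\xi$-like gauges necessarily violates the cluster property.
\end{abstract}

\section{Introduction}

Finite BRST transformations with a field-dependent parameter were introduced by
Joglekar and Mandal \cite{JM} as a means of changing the gauge inside the path
integral. They leave the quantum action intact, so that their effect is carried
by the Jacobian. Lavrov and Lechtenfeld \cite{LL1} computed this Jacobian for
Yang--Mills theories and found a parameter for any prescribed change of the gauge
Fermion. General gauge theories were treated in \cite{Resh,BLTfin}. For the
BRST-antiBRST doublet $s^a$, parameters producing a prescribed change of the
gauge Boson were obtained in \cite{MR1,BLThf,BBLT}.

Moshin and Reshetnyak \cite{MR} then considered arbitrary odd functionals
$\lambda_a$ as parameters; see also the review \cite{MRrev}. Their main result is
the Jacobian
\begin{equation}\label{MRJ}
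J_\lambda=\exp\Im\ ,\qquad \Im=-\mathrm{tr}\ln(\one+m)\ ,\qquad m^a_b=s^a\lambda_b\ ,
\end{equation}
for Yang--Mills theories and first-class constraint systems, together with an
extension to general gauge theories. They conclude that $\Im$ generally contains
a part which cannot be absorbed into the gauge Boson. Formula (\ref{MRJ}) was
later extended to any number $N$ of anticommuting generators \cite{URM} and used
for $N=3,4$ BRST symmetries \cite{R34}. Finite transformations defined by Lie
equations were studied in \cite{BBL}.

In applications, the transformed action has to be local. The method of \cite{JM}
starts from a local Ansatz for $\Im$, the article \cite{URM} imposes invariance
of $\Im$ as a requirement, and \cite{MR} asks when $\Im$ is BRST-antiBRST-exact
at each order in $\lambda_a$. We know of no result which tells what local
functionals $\Im$ occur when nothing is assumed about the parameters. The same
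question arises for non-invariant actions, since finite transformations are used
to define the Gribov horizon functional outside the Landau gauge
\cite{LL2,MR1,MR}.

With this motivation, we solve the following problems:

\begin{enumerate}
\item evaluation of the Jacobian for any number of odd generators with
\emph{arbitrary anticommutators}, which corrects the expression of \cite{MR} for
general gauge theories (Proposition~\ref{jac});

\item proof of \emph{rigidity}: for any number of anticommuting generators, two
different local actions can be related only if each preserves some combination of
the generators (Theorem~\ref{rigid});

\item description of \emph{all local Jacobians} of BRST-antiBRST transformations
with arbitrary parameters (Theorem~\ref{local}), and of \emph{all pairs of local
actions} related by transformations with multilocal parameters
(Theorem~\ref{pairs});

\item proof that for three generators no criterion of bounded order exists, and
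that there are local Jacobians unreachable by any sequence of exact deformations
(Theorem~\ref{three});

\item application of these results to the Standard Model and to the two horizon
functionals proposed in \cite{MR} (Propositions~\ref{SM}, \ref{GZ}).
\end{enumerate}

Section~\ref{sec2} derives the Jacobian and sets up the compensation equation.
Section~\ref{sec3} contains the rigidity theorem and the classification for two
generators, while Section~\ref{sec4} deals with three. Section~\ref{sec5} is
devoted to the Standard Model. The lemmas are proved in Appendix~\ref{app}.

We work in the setting of non-renormalized perturbation theory. A functional is a
formal power series in fields $\phi^A$ on $\mathbb{R}^d$, i.e., a sequence of
complex graded-symmetric multilinear forms on smooth compactly supported
configurations. The algebra of all functionals is denoted by $\cF$. A functional
is local if it has no constant term and each of its terms is the integral of a
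polynomial in the fields and their derivatives with constant coefficients. The
generators $s^a$, $a=1,\ldots,N$, are odd derivations, and $s^a\phi^A$ are local
expressions with constant coefficients which vanish at $\phi=0$. They act from
the left; the right action of \cite{MR} is recovered by reversing all products.
The symbol $s^2$ always means the second generator. We write $u\cdot s=u_as^a$
for $u\in\C^N$, and $\varphi(z)=(e^z-1)/z$.

\section{Finite Transformations and Compensation Equation}\label{sec2}

\subsection{General Gauge Theories}

Let $\theta_a$ be auxiliary odd constants and $\theta s=\theta_as^a$. Given odd
functionals $\lambda_a$, we define
\begin{equation}\label{T}
T_\lambda G=\left.\left(e^{\theta s}G\right)\right|_{\theta=\lambda}\ ,\qquad
\phi^{\prime A}=T_\lambda\phi^A\ .
\end{equation}
The map $T_\lambda$ respects products, so that $G(\phi')=T_\lambda G$. For $N=2$
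this is the finite BRST-antiBRST transformation of \cite{MR}.

\begin{proposition}\label{jac}
Let an integrand $\mathcal{I}=d\phi\,e^{iS_*/\hbar}$ be invariant under
generators $s^a$ with arbitrary anticommutators. Then the change of variables
(\ref{T}) multiplies $\mathcal{I}$ by
\begin{equation}\label{Jgen}
J_\lambda=\frac{1}{\det(\one+\hat m)}\ ,\qquad
\hat m^a_b=\left.(D^a\lambda_b)\right|_{\theta=\lambda}\ ,\qquad
D^a=\sum_{k=0}^N\frac{(\mathrm{ad}\,\theta s)^k}{(k+1)!}\,s^a\ .
\end{equation}
In particular, for $N=2$,
\begin{equation}\label{mhat}
\hat m^a_b=s^a\lambda_b+\frac12\lambda_c\{s^c,s^a\}\lambda_b
+\frac16\lambda_c\lambda_d\left[s^d,\{s^c,s^a\}\right]\lambda_b\ .
\end{equation}
\end{proposition}

To prove this, we separate the dependence on the parameters, as is done in
\cite{BBLT}. For constant $\theta$, the map $f(\phi,\theta)=e^{\theta s}\phi$ is
the flow of the even vector field $\theta s$, and therefore
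\[
\mathrm{Sdet}(\partial_Bf^A)\,e^{iS_*(f)/\hbar}=e^{iS_*(\phi)/\hbar}\ .
\]
Being an identity in $\theta$, this remains true at $\theta=\lambda(\phi)$. Since
$[\partial/\partial\theta_a,\theta s]=s^a$, Duhamel's formula gives
$\partial f^A/\partial\theta_a=D^af^A$, where $D^a=D^{aC}\partial_C$ is a vector
field. Hence
\[
\partial_B\phi^{\prime A}=\left.\left(\delta_B^C+\partial_B\lambda_a\,D^{aC}\right)
\partial_Cf^A\right|_{\theta=\lambda}\ .
\]
By $\mathrm{Sdet}(1+UW)=\mathrm{Sdet}(1+WU)$, the first factor contributes the
superdeterminant of $\one+\hat m$ on a purely odd $N$-dimensional space. This is
the inverse determinant, which proves (\ref{Jgen}). The rules used for
superdeterminants are theorems for finitely many variables, and we adopt them in
field theory as in \cite{MR}. All that follows is deduced from the resulting
formula alone.

\medskip
\noindent Note: in general gauge theories the generators do not anticommute on
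the antifields. Section~4.3 of \cite{MR} gives for this case (\ref{MRJ}) with a
correction proportional to $\lambda_1\lambda_2$. At $\lambda_2=0$ it yields
$(1+s^1\lambda_1)^{-1}$, whereas (\ref{mhat}) yields
$(1+s^1\lambda_1+\lambda_1s^1s^1\lambda_1)^{-1}$. A term of this kind is known
for one generator \cite{Resh}. It is lost in \cite{MR} because the lemma on the
products $QP^n$, whose proof uses anticommutativity, is carried over from the
Yang--Mills case.

\subsection{Anticommuting Generators}

From now on $\{s^a,s^b\}=0$ on $\cF$, so that $\hat m=m$. This covers
Yang--Mills theories and first-class constraint systems. It also covers general
gauge theories if $\cF$ consists of the antifield-independent functionals.

Consider an integrand $\mathcal{I}e^X$, where $X\in\cF$ is even, has no constant
term, and need not be invariant. When the measure is invariant by itself, one can
take $\mathcal{I}=d\phi$ and $X=iS/\hbar$, with $S$ the entire action. We say that
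$X$ and $X'$ are \emph{related} if there are parameters solving the compensation
equation
\begin{equation}\label{comp}
J_\lambda\,T_\lambda e^X=e^{X'}\ .
\end{equation}
For $X=0$ this means that $X'=\Im$ is the logarithm of a Jacobian.

By a \emph{module} we mean a finite-dimensional $\mathbb{Z}_2$-graded space $V$
on which the $s^a$ act as odd anticommuting operators. They extend as derivations
to the algebra $\C[[V]]=\prod_n\Sym^nV$ of power series in the elements of $V$,
where $\Sym$ is the graded-symmetric power.

\begin{lemma}\label{inv}
Let $\mathcal{R}$ be $\cF$ or $\C[[V]]$, and let $G,G'\in\mathcal{R}$ be even,
with constant term $1$. The equation $J_\lambda T_\lambda G=G'$ has a solution
$\lambda_a\in\mathcal{R}$ if and only if $G'-G=s^aK_a$ with $K_a\in\mathcal{R}$.
\end{lemma}

\noindent Note: this auxiliary statement is a form of the Lagrange--Good
inversion formula \cite{Good} for odd variables. For invariant interactions, the
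necessity of exactness is pointed out in \cite{URM}. The lemma shows that being
related is an equivalence relation. It does not solve our problem, because the
sums $s^aK_a$ are not closed under multiplication, and exactness of $X'-X$ does
not imply that of $e^{X'}-e^X$.

\medskip
There is one standard way of meeting the condition of Lemma~\ref{inv}. Let $q_j$
be linear combinations of the generators, and let
\begin{equation}\label{exact}
Y=\sum_jq_j\Psi_j\ ,\quad q_jX=q_jY=0\quad\Longrightarrow\quad
e^{X+Y}-e^X=\sum_jq_j\left[\Psi_j\,\varphi(Y)\,e^X\right]\ .
\end{equation}
We call the passage $X\to X+Y$ an \emph{exact deformation}. Changes of the gauge
Fermion and of the gauge Boson are of this kind, as are the deformations used in
supersymmetric localization \cite{SZ}.

We also need the dual form of exactness. The generators act contragrediently on
$V^*$, and hence on polynomials $P\in\Sym\,V^*$. We call $P$ invariant if all
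$s^aP$ vanish. The value $P(X)$ at an even $X\in V$ is, for $P$ of degree $n$,
proportional to the pairing of $P$ with $X^n$. The invariant polynomials of
degree $n$ form the annihilator of $\sum_as^a\Sym^nV$, so that
\begin{equation}\label{dual}
X^{\prime n}-X^n\in\sum_as^a\Sym^nV\quad\Longleftrightarrow\quad
P(X')=P(X)\ \ \text{for all invariant }P\in\Sym^nV^*\ .
\end{equation}
Moreover, if $(u\cdot s)X=0$, then every polynomial $(u\cdot s)P$ vanishes at $X$.

\subsection{Local and Connected Functionals}

Locality enters our arguments through the cluster property. Let $\tau_y$ denote
translation by $y\in\mathbb{R}^d$. We call a translation-invariant functional $X$
without constant term \emph{connected} if
\begin{equation}\label{cluster}
\lim_{|y|\to\infty}X(\phi_1+\tau_y\phi_2)=X(\phi_1)+X(\phi_2)
\end{equation}
at each order in $\phi_1,\phi_2$. Local functionals are connected, since the two
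supports are disjoint for large $|y|$.

\begin{lemma}\label{indep}
The generators map connected functionals to connected ones. If $V$ is a
finite-dimensional graded space of connected functionals, then the natural
homomorphism $\C[[V]]\to\cF$ is injective.
\end{lemma}

\noindent Note: for polynomials in local functionals, injectivity is due to
Fredenhagen and Rejzner \cite{FR}. A product of more than $N$ generators
vanishes, so any finite set of connected functionals lies in a module of
connected functionals.

\section{Local Jacobians with Arbitrary Parameters}\label{sec3}

\subsection{Rigidity}

\begin{theorem}\label{rigid}
Let $N$ be arbitrary, and let $X\neq X'$ be even connected functionals related by
a transformation with arbitrary parameters $\lambda_a\in\cF$. Then
$(u\cdot s)X=0$ and $(u'\cdot s)X'=0$ for some non-zero $u,u'\in\C^N$.
\end{theorem}

Indeed, the operator $s^1\cdots s^N$ annihilates every sum $s^aK_a$. By
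Lemma~\ref{inv} it takes the same value on $e^X$ and $e^{X'}$, whence
\begin{equation}\label{top}
Q\,e^X=Q'\,e^{X'}\ ,\qquad
Q=e^{-X}s^1\cdots s^Ne^X=(s^1X)\cdots(s^NX)+\ldots\ ,
\end{equation}
and likewise for $Q'$. Here $Q$ and $Q'$ are polynomials in the elements of the
module $V$ generated by $X,X'$, and the dots stand for terms of degree less than
$N$. By Lemma~\ref{indep}, equation (\ref{top}) holds in $\C[[V]]$. Take
$z=X-X'\neq0$ as one of the basis elements of $V$, so that $Qe^z=Q'$. Applying
$\partial_z^{N+1}$ gives $(1+\partial_z)^{N+1}Q=0$. The operator $1+\partial_z$ is
invertible on polynomials, and therefore $Q=Q'=0$. In particular,
$(s^1X)\cdots(s^NX)=0$ in $\Sym^NV$. A product of odd vectors vanishes only if
they are linearly dependent. The same applies to $X'$, which proves the theorem.

\medskip
\noindent Note: suppose that each $u\cdot s\neq0$ arranges all the fields into
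doublets, as happens for the antifield-independent variables of general gauge
theories. Then every $(u\cdot s)$-closed functional without constant term is
$(u\cdot s)$-exact. By Theorem~\ref{rigid} and (\ref{exact}), two different
connected functionals are in this case related if and only if each has the form
$(u\cdot s)\Psi$, with its own $u$ and $\Psi$.

\subsection{Jacobians of BRST-antiBRST Transformations}

\begin{theorem}\label{local}
Let $N=2$. An even connected functional $\Im$ is the logarithm of a Jacobian
(\ref{MRJ}) with some parameters in $\cF$ if and only if there are a basis
$s,\bar s$ of the span of $s^1,s^2$ and odd $\Psi,\bar\Psi\in\cF$ such that
\begin{equation}\label{form}
\Im=s\Psi+\bar s\bar\Psi\ ,\qquad s\bar s\bar\Psi=0\ .
\end{equation}
The parameters of $s$ and $\bar s$ can then be chosen, respectively, as
\begin{equation}\label{param}
\lambda=\kappa\ ,\quad\bar\lambda=\bar\kappa+\kappa\,s\bar\kappa\ ,\qquad
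\text{where}\quad\kappa=-\Psi\,\varphi(-s\Psi)\ ,\quad
\bar\kappa=-\bar\Psi\,\varphi(-\bar s\bar\Psi)\ .
\end{equation}
\end{theorem}

To prove necessity, let $\Im\neq0$. Theorem~\ref{rigid} provides a basis with
$s\Im=0$, and Lemma~\ref{inv} gives $e^\Im=1+sK+\bar s\bar K$. Applying $s$, we
see that $I=\bar s\bar K$ is annihilated by both generators. Therefore
\[
e^\Im=(1+sK')(1+I)\ ,\qquad K'=K/(1+I)\ .
\]
With $\ell(z)=z^{-1}\ln(1+z)$, the functionals $\Psi=K'\ell(sK')$ and
$\bar\Psi=\bar K\ell(I)$ satisfy (\ref{form}).

For sufficiency, notice that $\kappa$ and $\bar\kappa$ are the one-parameter
solutions of \cite{LL1}: $1+s\kappa=e^{-s\Psi}$ and
$1+\bar s\bar\kappa=e^{-\bar s\bar\Psi}$. In particular, $s\bar s\bar\kappa=0$.
Hence
\[
\det(\one+m)=\det\begin{pmatrix}1+s\kappa&(1+s\kappa)\,s\bar\kappa\\
\bar s\kappa&1+\bar s\bar\kappa+\bar s\kappa\,s\bar\kappa\end{pmatrix}
=(1+s\kappa)(1+\bar s\bar\kappa)=e^{-\Im}\ ,
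\]
which completes the proof.

\medskip
\noindent Note: the same proof works in $\C[[V]]$. If $\Im\in V$ and
$\lambda_a\in\C[[V]]$, the linear part of (\ref{form}) shows that $\Psi$ and
$\bar\Psi$ can be taken in $V$.

\subsection{Arbitrary Pairs of Local Actions}

We now allow both actions to be non-invariant. Let $\cL$ be a graded space of
connected functionals stable under $s^1,s^2$, for instance, that of all local
functionals. We call the parameters \emph{multilocal} if they are power series in
finitely many elements of $\cL$. The parameters used to change the gauge in
\cite{LL1,MR1,MR} are of this type. For a basis $s,\bar s$ and an auxiliary even
variable $t$, we put
\[
d_t=s+t\bar s\ ,\qquad d_t^2=0\ .
\]

\begin{theorem}\label{pairs}
Let $N=2$. Two even functionals $X,X'\in\cL$ are related by a transformation with
multilocal parameters if and only if at least one of the following holds:
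\begin{enumerate}
\item[(a)] $X'=X$;
\item[(b)] there are $u,u'\in\C^2$ and elements of $\cL$ such that
\[
X=X_0+(u\cdot s)\Psi\ ,\quad X'=X_0'+(u'\cdot s)\Psi'\ ,\quad
s^aX_0=s^aX_0'=0\ ,\quad X_0'-X_0=s^a\Psi_a\ ;
\]
\item[(c)] there are a basis $s,\bar s$, an integer $r\geq1$ and polynomials
$X(t),\Psi(t)\in\cL[t]$ such that
\begin{equation}\label{page}
X(0)=X\ ,\qquad d_tX(t)=O(t^r)\ ,\qquad d_t\Psi(t)=t^{r-1}(X'-X)+O(t^r)\ .
\end{equation}
\end{enumerate}
\end{theorem}

To interpret (c), define for a module $W$ the graded subspaces
\[
Z_r(W)=\{w(0):\ d_tw(t)=O(t^r)\}\ ,\qquad
B_r(W)=\{w:\ t^{r-1}w=d_tv(t)+O(t^r)\}\ ,
\]
where $w(t),v(t)\in W[t]$. The quotients $Z_r/B_r$ are the pages of the spectral
sequence of the pair $s,\bar s$; see \cite{Stelzig} for the structure of double
complexes. Condition (c) says that $X$ and $X'$ define the same class on some
page. The first page is the cohomology of $s$, so $r=1$ is a change of the gauge
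Fermion. The proof rests on the following statement.

\begin{lemma}\label{sep}
Let $X,Y$ be even elements of a module $V$ with $sX=sY=0$. Suppose that $X$ is
not the sum of an invariant element and an element of $sV$, and that
$P(X+Y)=P(X)$ for every invariant polynomial $P$. Then $X\in Z_r(V)$ and
$Y\in B_r(V)$ for some $r\geq1$.
\end{lemma}

We first prove sufficiency in Theorem~\ref{pairs}. Let $V\subset\cL$ be a module
containing all the data. Case (b) is a sequence of three exact deformations
(\ref{exact}), so Lemma~\ref{inv} applies in $\C[[V]]$. In case (c), write
$d_t\Psi(t)=t^{r-1}Y(t)$. Then $Y(0)=X'-X$ and $d_tY(t)=0$. For
\[
K(t)=\sum_jK_jt^j=\Psi(t)\,\varphi(Y(t))\,e^{X(t)}
\]
we find $d_tK(t)=t^{r-1}(e^{X'}-e^X)+O(t^r)$. The coefficient of $t^{r-1}$ reads
$e^{X'}-e^X=sK_{r-1}+\bar sK_{r-2}$, with $K_{-1}=0$, and Lemma~\ref{inv} applies
again.

Conversely, let $X\neq X'$ be related, and choose a module $V\subset\cL$ with
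$X,X'\in V$ and $\lambda_a\in\C[[V]]$. By Lemmas~\ref{inv} and \ref{indep}, the
conditions (\ref{dual}) hold for all $n$. For $n=1$ they give, in any basis,
\begin{equation}\label{first}
X'-X=s\Psi+\bar s\bar\Psi\ ,\qquad\Psi,\bar\Psi\in V\ .
\end{equation}
Take $u,u'$ from Theorem~\ref{rigid}. If they are independent, put $s=u\cdot s$
and $\bar s=u'\cdot s$. Then $X+s\Psi=X'-\bar s\bar\Psi$ is annihilated by both
generators, and (b) holds with $X_0=X_0'$ equal to this element.

If $u,u'$ are proportional, choose a basis with $sX=sX'=0$. Then (\ref{first})
shows that $\bar s\bar\Psi$ is invariant. If $X=X_0+s\Psi_0$ with invariant $X_0$,
then (b) holds with $X_0'=X_0+\bar s\bar\Psi$. Otherwise, Lemma~\ref{sep} with
$Y=X'-X$ gives (c). This proves the theorem.

\medskip
\noindent Note: the pages $r\geq2$ do occur. Take the module with even elements
$X,X_1,Y$ and odd elements $\eta,\Psi$, whose only non-zero variations are
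\[
\bar sX=\eta\ ,\qquad sX_1=-\eta\ ,\qquad\bar s\Psi=Y\ .
\]
Then (\ref{page}) holds for $X'=X+Y$, $r=2$ and $X(t)=X+tX_1$. Explicitly, the
parameters $\bar\lambda=-\Psi\varphi(-Y)$ and $\lambda=X_1\bar\lambda$ give
\[
J_\lambda=e^Y(1+\bar\lambda\eta)^{-1}\ ,\qquad
T_\lambda e^X=e^X(1+\bar\lambda\eta)\ .
\]
The only unbroken generator is $s$, and $Y\notin sV$. Thus the transformation
adds to the action a non-trivial class of the unbroken cohomology, which no
change of the gauge Fermion can do. A realization of any module by local
functionals is given in the next section.

\section{Finite Transformations with Three Parameters}\label{sec4}

For two generators, the equation $J_\lambda=e^X$ in $\C[[V]]$ is solvable as soon
as it is solvable to second order. Indeed, if $X$ and $X^2$ are sums of exact
terms, then $0=s^1s^2(X^2)=2(s^1X)(s^2X)$. Hence $sX=0$ in some basis, and
$X=s\Psi+\bar s\bar\Psi$ satisfies (\ref{form}). We now show that no statement of
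this kind holds for three generators, even with a fixed number of fields.

\begin{theorem}\label{three}
Let $E$ be a smooth complex plane cubic and $L$ a non-trivial line bundle of
degree zero on $E$. There is a free theory of $36$ fields with three
anticommuting generators, and an even local functional $X$, with the following
properties.
\begin{enumerate}
\item[(i)] If $L$ has finite order $k$, then $J_\lambda=e^X$ can be solved through
order $k-1$ in the fields, but no parameters in $\cF$ solve it through order $k$.
\item[(ii)] If $L$ has infinite order, then $J_\lambda=e^X$ has an exact solution
with multilocal parameters.
\item[(iii)] In both cases, no finite sequence of exact deformations leads from
$0$ to $X$.
\end{enumerate}
\end{theorem}

\noindent Note: the line bundles of degree zero form a group isomorphic to $E$,
so every $k\geq2$ occurs, as does infinite order. We use the correspondence of
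Bernstein, Gelfand and Gelfand \cite{BGG} between modules and complexes of
bundles on projective space. The use of points of infinite order on a cubic as a
source of counterexamples goes back to Rees \cite{Rees}.

\medskip
Let $f(u)=0$ be the equation of $E\subset\mathbb{P}^2$. Proposition~3.1 of
\cite{Beauville} states, for a cubic, that a line bundle of degree zero without
sections admits a $3\times3$ matrix $M(u)=u_aM^a$ with $\det M=f$ and an exact
sequence
\begin{equation}\label{res}
0\longrightarrow\cO(-2)^3\stackrel{M}{\longrightarrow}\cO(-1)^3
\longrightarrow L\longrightarrow0\ ,\qquad\cO=\cO_{\mathbb{P}^2}\ .
\end{equation}
In the free module generated by three odd elements $\Psi_j$, put
\begin{equation}\label{rel}
r_i=\frac12\epsilon_{abc}M^a_{ij}\,s^bs^c\Psi_j\ ,\qquad\text{so that}\quad
(u\cdot s)r_i=M_{ij}(u)\,s^1s^2s^3\Psi_j\ .
\end{equation}
The $r_i$ are independent because $\det M\not\equiv0$. Let $V$ be the quotient by
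the span of all $r_i$ and $s^1s^2s^3\Psi_j$. Then $V=V_{-1}\oplus V_0\oplus V_1$,
where the summands are spanned by $\Psi_j$, $s^a\Psi_j$, $s^as^b\Psi_j$ and have
dimensions $3$, $9$, $6$. The even part is $V_0$.

For $u\neq0$, let $H_u$ be the cohomology of $u\cdot s$ at $V_0$. An element
$Z\in V_0$ is closed if and only if $(u\cdot s)Z=c_ir_i$ in the free module.
There the kernel of $u\cdot s$ equals its image. Hence $c=0$ precisely when $Z$
is exact, and by (\ref{rel}) a row $c$ occurs precisely when $cM(u)=0$. Since $c$
is homogeneous of degree one in $u$, dualizing (\ref{res}) on $E$ gives
\begin{equation}\label{H}
H_u=0\quad\text{for }u\notin E\ ,\qquad
H|_E\cong\ker\left(\cO_E(1)^3\to\cO_E(2)^3\right)\cong L^{-1}\ .
\end{equation}
Fix $u_0\in E$, and let $X\in V_0$ represent a non-zero class in $H_{u_0}$.

\begin{lemma}\label{ell}
For $n\geq1$, an invariant polynomial $P\in\Sym^nV^*$ with $P(X)\neq0$ exists if
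and only if $L^n$ is trivial.
\end{lemma}

We now realize $V$ in field theory. Let $z^A$ be a basis of $V$. Take fields
$\phi^A(x)$ transforming pointwise as the $z^A$, and fields $\chi_A(x)$
transforming contragrediently. The action $\int\chi_A(\Box-1)\phi^A$ and the
measure are invariant, and the local functionals $\int\phi^A$ span a copy of $V$.
Choose a test function $\rho$ with $\int\rho=1$. The substitution
\begin{equation}\label{restr}
\chi_A=0\ ,\qquad\phi^A(x)=\rho(x)z^A
\end{equation}
is a homomorphism $\cF\to\C[[V]]$ which preserves homogeneous degrees, commutes
with the generators, and is the identity on $\C[[V]]$. Solvability in $\cF$,
exactly or to a given order, is therefore equivalent to solvability in $\C[[V]]$.

By (\ref{dual}) and Lemma~\ref{ell}, $X^n$ is a sum of exact terms if and only if
$L^n$ is non-trivial. Lemma~\ref{inv} with $G=1$ and $G'=e^X$ now gives (ii).
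With $G'=\sum_{n<k}X^n/n!$ it gives the first part of (i). The second part
follows because each homogeneous component of $J_\lambda-1$ is a sum of exact
terms, whereas $X^k$ is not.

To prove (iii), notice that a non-zero $Z\in V_0$ cannot be annihilated by two
independent combinations of the generators. Otherwise, the line they span in
$\mathbb{P}^2$ contains two points $v,v'\notin E$, and (\ref{H}) gives
$Z\in(v\cdot s)V_{-1}\cap(v'\cdot s)V_{-1}=0$. Consequently, in a non-trivial
exact deformation $Z\to Z+Y$ within $V$, all the $q_j$ are proportional to one
$v\cdot s$, with $Y\in(v\cdot s)V_{-1}$ and $(v\cdot s)Z=0$. Such deformations
preserve the set $\bigcup_v(v\cdot s)V_{-1}$, which contains $0$. This set does
not contain $X$, since $X$ is closed only for $v$ proportional to $u_0$, and is
not exact there. Finally, a sequence of exact deformations in $\cF$ would give
one in $V$ upon applying (\ref{restr}) and taking linear terms. This completes
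the proof.

\section{Local Gauges in Standard Model and Gribov Ambiguity}\label{sec5}

Consider the Standard Model, or any Yang--Mills theory with matter, with
ghost-antighost fields $C^a$ and Nakanishi--Lautrup fields $B$. We use three
properties of the transformations written out in Section~5 of \cite{MR}. First,
$s^1$ and $s^2$ have ghost numbers $\pm1$ and act on the classical fields as
gauge transformations with parameters $C^1$ and $C^2$. Second, all $s^a\phi^A$
vanish at $B=C^a=0$. Third, $s^1C^1$ depends only on $C^1$, while $b=s^1C^2$
differs from $\pm B$ by a term bilinear in the ghosts, and similarly with
$1\leftrightarrow2$. Let $X_{\mathrm{cl}}$ denote the value of $X$ at $B=C^a=0$.
Here the classification needs no restriction on the parameters.

\begin{proposition}\label{SM}
Two different even connected functionals $X,X'$ of ghost number zero are related
by a BRST-antiBRST transformation with parameters in $\cF$ if and only if
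$X_{\mathrm{cl}}=X'_{\mathrm{cl}}$ and each of them is annihilated by $s^1$ or by
$s^2$. In particular, the local functionals of ghost number zero which are
logarithms of Jacobians are exactly those of the form $s^1\Psi$ or $s^2\bar\Psi$,
with local $\Psi$, $\bar\Psi$.
\end{proposition}

Indeed, the two terms of $(u\cdot s)X=0$ have different ghost numbers and vanish
separately, so Theorem~\ref{rigid} gives the invariance condition. Lemma~\ref{inv}
and the second property give $e^{X_{\mathrm{cl}}}=e^{X'_{\mathrm{cl}}}$.

Conversely, let $s^1X=0$. Use $b$ as a variable instead of $B$, and let $\sigma$
be the odd derivation with $\sigma b=C^2$ which annihilates the other fields. Then
$\{s^1,\sigma\}$ counts the degree in $b$ and $C^2$, whence
$X=X|_{b=C^2=0}+s^1\Psi$, with $\Psi$ local if $X$ is. At ghost number zero, the
first term cannot contain $C^1$ and equals $X_{\mathrm{cl}}$. It is $s^1$-closed,
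so $X$ is an exact deformation of $X_{\mathrm{cl}}$. The same argument applies to
$s^2$ and to $X'$, which proves the proposition.

Thus the extra contribution found in \cite{MR}, whenever the total $\Im$ is local
and of ghost number zero, can be absorbed into a gauge Fermion.

We turn to the Gribov--Zwanziger theory \cite{Zw} in Euclidean $\mathbb{R}^4$.
Let $S_\xi$, $\xi=(\xi_1,\xi_2,\xi_3)$, be the local BRST-antiBRST-invariant
quantum action of \cite{MR} in the $R_\xi$-like gauge, and $S_{\mathrm{L}}$ its
value in the Landau gauge $\xi=0$. Denoting by a vertical bar the restriction to
vanishing odd fields, we have
\begin{equation}\label{beta}
(S_\xi-S_{\mathrm{L}})|=\beta\ ,\qquad\beta=\frac12\sum_{j=1}^3\xi_j\int d^4x\,B_j^2\ ,
\end{equation}
where $j$ labels the factors of the gauge group. Up to a constant, the horizon
functional $h_0$ is the sum over $SU(2)$ and $SU(3)$ of the terms
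\[
\gamma^2g^2\int d^4x\,d^4y\ f^{mrl}A^r_\mu(x)\,(\mathcal{K}^{-1})^{mn}(x,y)\,
f^{npl}A^p_\mu(y)\ ,\qquad\mathcal{K}=\partial_\mu D_\mu\ ,\quad\gamma\neq0\ .
\]
The article \cite{MR} proposes two extensions of $h_0$ to $\xi\neq0$. One is
$h_\xi=T_\lambda h_0$, where $J_\lambda=e^{i(S_\xi-S_{\mathrm{L}})/\hbar}$,
following \cite{LL2,MR1}. The other, $h^T$, is obtained from $h_0$ by replacing
$A_\mu$ with its transverse part, which we take in the form
$(\delta_{\mu\nu}-\partial_\mu\partial_\nu/\partial^2)A_\nu$.

\begin{proposition}\label{GZ}
Let the parameters be arbitrary elements of $\cF$.
\begin{enumerate}
\item[(i)] The action $S_{\mathrm{L}}+h_0$ cannot be transformed into any other
connected action. In particular, $h_\xi$ violates (\ref{cluster}) for every
$\xi\neq0$.
\item[(ii)] For $\xi\neq0$, the action $S_{\mathrm{L}}+h_0$ cannot be transformed
into $S_\xi+h'$, where $h'$ is any functional of the gauge fields alone. In
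particular, $S_\xi+h_\xi$ cannot be transformed into $S_\xi+h^T$.
\end{enumerate}
\end{proposition}

For the proof, expand $\mathcal{K}^{-1}$ in powers of $A$. Each term of $h_0$ is a
sum of chain integrals
\[
\int a_1(x_1)\,\Delta_1(x_1-x_2)\,a_2(x_2)\cdots\Delta_{n-1}(x_{n-1}-x_n)\,a_n(x_n)\ ,
\]
where the $a_j$ are components of $A$ and each $\Delta_j$ is the massless
propagator or its first derivative. These kernels are locally integrable and
decay at infinity. If some, but not all, of the $a_j$ are translated by $y$, at
least one link tends to zero while the others stay bounded. Hence $h_0$ is
connected. The lowest terms of $s^ah_0$ are non-zero multiples of
$\int A_\mu\partial^{-2}\partial_\mu C^a$ for each non-Abelian factor, so $s^1h_0$
and $s^2h_0$ are independent. Theorem~\ref{rigid} gives the first claim of (i).

If $h_\xi$ were connected, it would follow that
$S_\xi-S_{\mathrm{L}}=h_0-T_\lambda h_0$. At vanishing odd fields $\lambda_a=0$,
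so the right-hand side vanishes, in contradiction with (\ref{beta}).

For (ii), restrict the identity $s^1s^2e^X=s^1s^2e^{X'}$ to vanishing odd fields.
It becomes
\[
p=p'\exp\left[\frac{i}{\hbar}\left(h'-h_0+\beta\right)\right]\ ,\qquad
p=s^1s^2h_0|\ ,\quad p'=s^1s^2h'|\ .
\]
Since $s^1s^2A_\mu|=\pm D_\mu B$, both $p$ and $p'$ are linear in $B$. The terms
cubic in $B$ give $p'\beta=0$. Power series in even fields have no zero divisors,
so $p'=0$ and $p=0$. This is impossible, because the lowest terms of $p$ are
non-zero multiples of $\int A_\mu\partial^{-2}\partial_\mu B$. The last claim
follows by transitivity.

\section{Discussion}

The Jacobian (\ref{MRJ}) depends on arbitrary functionals, yet its local values
are strongly constrained. Invariance under some combination of the generators,
usually imposed as a requirement, is a consequence of locality. For BRST-antiBRST
symmetry, Theorem~\ref{local} gives all local Jacobians, with explicit parameters
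(\ref{param}), and Theorem~\ref{pairs} gives all pairs of local actions related
by multilocal parameters. These are the main results of the paper.
Theorem~\ref{three} shows that their simplicity is special to two generators.

The results concern integrands, as formal series before renormalization. In
particular, Proposition~\ref{GZ} does not decide the question of \cite{MR} whether
the vacuum functionals built from $h_\xi$ and $h^T$ are equal. It shows that such
an equality cannot be established by a finite BRST-antiBRST change of variables.
Nor does it conflict with the BRST-invariant horizon functional of \cite{Capri},
which is reached from the Landau gauge action by a redefinition of the field $B$.

Two problems remain open. One is the extension of Theorem~\ref{pairs} to
parameters which are not multilocal, in theories other than those covered by
Proposition~\ref{SM} and the note after Theorem~\ref{rigid}. The other is the
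description of the local values of (\ref{Jgen}) for generators that do not
anticommute.

\appendix

\section{Proofs of Lemmas}\label{app}

\subsection{Proof of Lemma \ref{inv}}

Call the lowest degree occurring in a series its order. The generators do not
lower the order, and both odd elements and elements $s^aG$ have positive order.
Hence $T_\lambda-1$ raises the order, $T_\lambda$ is invertible, and there are
unique odd $\mu_a$ with
\begin{equation}\label{mu}
\lambda_a=T_\lambda\mu_a\ .
\end{equation}
Conversely, for given $\mu_a$, the map $\lambda\mapsto T_\lambda\mu$ raises the
order of differences, so (\ref{mu}) has a unique solution, obtained by iteration.
We may therefore use the $\mu_a$ as free parameters.

Differentiating (\ref{T}) and using anticommutativity, we obtain
$s^aT_\lambda G=(\one+m)^a_b\,T_\lambda s^bG$. For $G=\mu_c$ this reads
\begin{equation}\label{mn}
m=(\one+m)n\ ,\quad n^a_b=T_\lambda s^a\mu_b\quad\Longrightarrow\quad
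\det(\one-n)=J_\lambda\ .
\end{equation}
Now consider the polynomial in $\theta$
\begin{equation}\label{twoways}
e^{\theta s}\left[(\theta_1-\mu_1)\cdots(\theta_N-\mu_N)\,G\right]
=w_1\cdots w_N\,e^{\theta s}G\ ,\qquad w_b=\theta_b-e^{\theta s}\mu_b\ .
\end{equation}
Put $\zeta=\theta-\lambda$. By (\ref{mu}), $w_b=\zeta_a(\one-n)^a_b+O(\zeta^2)$.
Any product of $N+1$ factors $\zeta_a$ vanishes, so the right-hand side of
(\ref{twoways}) equals $\zeta_1\cdots\zeta_N\det(\one-n)\,T_\lambda G$. Comparing
the coefficients of $\theta_1\cdots\theta_N$ and using (\ref{mn}), we get
\begin{equation}\label{LG}
J_\lambda T_\lambda G=G-s^a(\mu_aG)+\sum_{k=2}^N\ \sum_{a_1<\cdots<a_k}
\pm\,s^{a_1}\cdots s^{a_k}\left(\mu_{a_1}\cdots\mu_{a_k}G\right)\ ,
\end{equation}
where the signs are immaterial. This proves necessity.

Write the right-hand side of (\ref{LG}) as $G-s^a[\mu_aG+R_a(\mu)]$, with $R_a$ at
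least quadratic in $\mu$. Given $K_a$, which can be taken odd, it suffices to
solve $\mu_a=-G^{-1}[K_a+R_a(\mu)]$. The right-hand side raises the order of
differences, so iteration converges. This proves sufficiency.

\subsection{Proof of Lemma \ref{indep}}

A multilinear form of $s^aX$ is a finite sum of multilinear forms of $X$ in which
one argument is replaced by a local expression in one or more test
configurations. Translate some, but not all, of the configurations by a large
$y$. If the local expression involves both translated and untranslated ones, it
vanishes. Otherwise, the arguments of $X$ split into two non-empty groups moving
apart, and the term tends to zero by (\ref{cluster}). Hence $s^aX$ is connected.

Let $X_j$ be a basis of $V$ with elements of definite parity. Suppose first that
$p(X(\phi))=0$ for a polynomial $p$ of degree $n\geq1$. Using (\ref{cluster})
repeatedly, we obtain
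\[
p\left(X(\phi_1)+\cdots+X(\phi_n)\right)=0\ .
\]
The terms of positive order in each of $\phi_1,\ldots,\phi_n$ give
\[
p^{j_1\ldots j_n}X_{j_1}(\phi_1)\cdots X_{j_n}(\phi_n)=0\ ,
\]
where $p^{j_1\ldots j_n}$ are the graded-symmetric coefficients of the part of $p$
of degree $n$. Products of linearly independent functionals of independent
arguments are linearly independent. Thus all these coefficients vanish, which is
a contradiction.

For a power series $p$, choose the basis so that the lowest homogeneous parts of
the $X_j$, of degrees $n_j\geq1$ in the fields, are linearly independent. These
parts are again connected. Give the $j$-th variable of $p$ the weight $n_j$. If
$p\neq0$ and $p(X)=0$, the part of $p$ of lowest weight is a non-zero polynomial
relation between the lowest parts. This has just been excluded.

\subsection{Proof of Lemma \ref{sep}}

For any module $W$, pair $W[t]/(t^r)$ with $W^*[t]/(t^r)$ by taking the
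coefficient of $t^{r-1}$. This pairing is non-degenerate, and the transpose of
$d_t$ is $d_t$, up to a sign depending on parity. The image of an operator is the
annihilator of the kernel of its transpose, so
\begin{equation}\label{perp}
B_r(V)=Z_r(V^*)^\perp\ ,\qquad B_r(V^*)=Z_r(V)^\perp\ .
\end{equation}

We next construct invariants. Let $k\geq1$, and suppose that we have even
invariant polynomials $x_0,\ldots,x_k$ and odd polynomials $\xi_1,\ldots,\xi_k$
with
\begin{equation}\label{chain}
\bar s\xi_i=x_{i-1}\ ,\qquad s\xi_i=-x_i\ ,\qquad i=1,\ldots,k\ .
\end{equation}
For an even $y(t)=\sum_{i=0}^ky_it^i\in V^*[t]$, put
\begin{equation}\label{P}
P=\sum_{i=0}^kx_iy_i-\sum_{i=1}^k\xi_i\,\bar sy_{i-1}\ .
\end{equation}
Let $c_i=sy_i+\bar sy_{i-1}$, with $y_{-1}=y_{k+1}=0$, be the coefficients of
$d_ty(t)$. The Leibniz rule gives
\[
sP=\sum_{i=0}^kx_ic_i-\sum_{i=1}^k\xi_i\,\bar sc_{i-1}\ ,\qquad
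\bar sP=x_kc_{k+1}\ .
\]
Thus $P$ is invariant in each of the two cases
\begin{equation}\label{cases}
(\alpha)\quad x_k=0\ \text{ and }\ d_ty(t)=O(t^k)\ ;\qquad\qquad
(\beta)\quad d_ty(t)=0\ .
\end{equation}
At the $s$-closed points $X$ and $X+Y$, the $s$-exact polynomials $x_1,\ldots,x_k$
vanish, and so do all odd polynomials. Hence $P=x_0y_0$ at these points. Since
$x_0$ is invariant, the hypothesis gives $x_0(X+Y)=x_0(X)$, and then
\begin{equation}\label{key}
0=P(X+Y)-P(X)=x_0(X)\,y_0(Y)\ .
\end{equation}
We have $X\in Z_1(V)$, and there are two possibilities.

Suppose first that $X\in Z_k(V)$ and $X\notin Z_{k+1}(V)$ for some $k\geq1$. By
(\ref{perp}), there is an even $x\in B_{k+1}(V^*)$ with $x(X)\neq0$. Write
\[
d_t\left(\xi_k+t\xi_{k-1}+\cdots+t^k\xi_0\right)=t^kx+O(t^{k+1})\ ,
\]
and put $x_{i-1}=\bar s\xi_i$ for $1\leq i\leq k$, and $x_k=0$. The coefficients of
$t^0,\ldots,t^{k-1}$ give (\ref{chain}). For $i\geq1$, each $x_i$ is exact with
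respect to both generators, and $sx_0=\bar sx_1=0$, so all the $x_i$ are
invariant. The coefficient of $t^k$ gives $x=x_0+s\xi_0$, whence $x_0(X)\neq0$. By
case $(\alpha)$ and (\ref{key}), $Y$ is annihilated by $Z_k(V^*)$. Thus
$Y\in B_k(V)$, as required.

Suppose now that $X\in Z_r(V)$ for all $r$. The annihilator of the invariant
elements of $V$ is $sV^*+\bar sV^*$, and that of $sV$ is the kernel of $s$. By the
hypothesis on $X$, there is an even $x=\bar s\xi+s\xi'\in V^*$ with $sx=0$ and
$x(X)\neq0$. Then $s\bar s\xi=0$, so $p=\bar s\xi$ and $q=-s\xi$ are invariant, and
$p(X)\neq0$. For any $k\geq1$, the polynomials
\[
x_i=p^{k-i}q^i\ ,\qquad\xi_i=p^{k-i}q^{i-1}\xi
\]
satisfy (\ref{chain}). By case $(\beta)$ and (\ref{key}), $y_0(Y)=0$ for every
polynomial solution of $d_ty(t)=0$ in $V^*[t]$.

It remains to compare exact and approximate solutions. Bring the operator $d_t$
on $V^*[t]$ to the Smith normal form $U(t)\,\mathrm{diag}(e_j(t))\,U'(t)$, with
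invertible polynomial matrices $U,U'$. Choose $r$ greater than the order of
vanishing at $t=0$ of every non-zero $e_j$. If $d_ty=O(t^r)$, the components of
$U'y$ with $e_j\neq0$ vanish at $t=0$. Deleting them gives an exact solution with
the same $y_0$. Hence $Y$ is annihilated by $Z_r(V^*)$, and $Y\in B_r(V)$.

\subsection{Proof of Lemma \ref{ell}}

Give $V_j$ the weight $j$ and its dual the weight $-j$. The generators raise the
weight by one. The operator $u\cdot s$ defines a complex of vector bundles on
$\mathbb{P}^2$,
\[
\mathcal{C}^j=(\Sym^nV^*)_j\otimes\cO(j)\ .
\]
Let $\mathcal{Z}^j$ and $\mathcal{B}^j$ be its sheaves of cocycles and
coboundaries. The global sections of $\mathcal{Z}^0$ are the polynomials of
weight zero annihilated by every $u\cdot s$, i.e., the invariant ones. Components
of non-zero weight vanish on $V_0$ and play no role.

We compute the cohomology of $\mathcal{C}$ locally. The map
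$V_{-1}\otimes\cO(-1)\to V_0\otimes\cO$ is injective at every point. Its cokernel
$\mathcal{Q}$ is therefore a bundle of rank $6$, with determinant $\cO(3)$. The
induced map $\mathcal{Q}\to V_1\otimes\cO(1)$ has kernel $H_u$ at $u$. Its
determinant is a section of $\cO(6-3)$ which, by (\ref{H}), vanishes exactly on
$E$, and so is a non-zero multiple of $f$. Since $\dim H_u\leq1$, this map takes
the form $\mathrm{diag}(1,1,1,1,1,f)$ in suitable local frames.

Dually, $V^*\otimes\cO$ has a local frame consisting of contractible pairs for
$u\cdot s$ and one more pair $\xi,x$, of weights $-1,0$, with
\[
(u\cdot s)\,\xi=f\,x\ .
\]
On $E$, the function $x$ is a fibre coordinate of the line bundle
$H\cong L^{-1}$. Contractible pairs do not contribute to the cohomology of the
symmetric algebra. As $\xi$ is odd, what remains in degree $n$ is the injective
map $x^{n-1}\xi\mapsto fx^n$. Hence $\mathcal{C}$ is exact outside degree zero,
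and evaluation of polynomials on closed elements of $V_0$ gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\mathcal{B}^0\longrightarrow\mathcal{Z}^0
\longrightarrow L^n\longrightarrow0\ .
\end{equation}

If $L^n$ is non-trivial, it has no non-zero sections, because its degree is zero.
Every invariant polynomial of degree $n$ then vanishes at $X$.

If $L^n$ is trivial, it has a nowhere vanishing section. By (\ref{ses}), this
section lifts to an invariant polynomial with $P(X)\neq0$, provided that
$H^1(\mathcal{B}^0)=0$. To verify this, use the exact sequence
\[
0\longrightarrow\mathcal{B}^{-1}\longrightarrow\mathcal{C}^{-1}
\longrightarrow\mathcal{B}^0\longrightarrow0\ .
\]
Since $H^1(\cO(-1))=0$, the group $H^1(\mathcal{B}^0)$ embeds in
$H^2(\mathcal{B}^{-1})$. The sheaf $\mathcal{B}^{-1}$ is a quotient of
$\mathcal{C}^{-2}$, and $H^2$ is right exact on a surface. Thus
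$H^2(\mathcal{B}^{-1})$ is a quotient of a sum of copies of
$H^2(\mathbb{P}^2,\cO(-2))=0$. This proves the lemma.

\end{document}
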